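\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\moeb}{\mathrm{Moeb}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title[Short proofs for star-cumulants]{Short proofs for the star-cumulants of free unitary Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Demni, Guay-Paquet and Nica found the rate of decay and the derivative at
$t=\infty$ of the joint free cumulants of a free unitary Brownian motion
$u_t$ and its adjoint, and extended the derivative to arbitrary tracial
$R$-diagonal elements. We derive these results from one inequality for
non-crossing partitions, which also extends the decay estimate to $u_tb$
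for every $b$ free from $u_t$. We obtain their formula for the alternating
cumulants by subtracting two free copies of $u_t$, with no differential
equation to solve.
\end{abstract}

\maketitle

\section{Introduction}

Let $u_t$ be a free unitary Brownian motion at time $t\geq0$
(\cite{BV1992}, \cite{B1997}), that is, a unitary in a tracial
$*$-probability space whose $S$-transform is
\begin{equation}\label{eqn:S}
S_{u_t}(m)=e^{t(m+1/2)}.
\end{equation}
As $t\to\infty$, it converges in $*$-distribution to a Haar unitary
$u_\infty$. For a string $\omega\in\{1,*\}^n$ and an element $a$, write
\[
\kappa_\omega(a):=\kappa_n\bigl(a^{\omega(1)},\ldots,a^{\omega(n)}\bigr),
\]
where $\kappa_n$ is the $n$-th free cumulant. Let $d(\omega)$ be the number
of $i\in\bZ/n\bZ$ such that $\omega(i)=\omega(i+1)$.

Demni, Guay-Paquet and Nica \cite{DGN2015} wrote
$\kappa_\omega(u_t)=Z_\omega(t,e^{-t/2})$, with $Z_\omega\in\bQ[x,y]$. Their
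main result on general strings describes these cumulants near $t=\infty$,
and has two parts. The first is the switch-number theorem
\cite[Theorem 3.8]{DGN2015}, which in our notation reads
\begin{equation}\label{eqn:main1}
y^{d(\omega)}\ \text{ divides }\ Z_\omega(x,y).
\end{equation}
The second \cite[Theorem 6.3, Corollary 6.4, Proposition 6.7]{DGN2015} says
that, for a selfadjoint $q$ free from the unitaries,
\begin{equation}\label{eqn:main2}
\lim_{t\to\infty}
\frac{\kappa_\omega(u_tq)-\kappa_\omega(u_\infty q)}{e^{-t/2}}
=\begin{cases}
\beta_k,&\text{if $d(\omega)=1$ and $n=2k-1$,}\\
0,&\text{if $d(\omega)\neq1$.}
\end{cases}
\end{equation}
The ``infinitesimal determining sequence'' appearing here is
\begin{equation}\label{eqn:beta}
\beta_k:=\sum_{\pi\in NC(k)}\moeb(\pi,1_k)
\prod_{V\in\pi}\kappa_{|V|}\bigl((q^2,\ldots,q^2,q)\mid V\bigr).
\end{equation}
For $q=1$ it consists of the signed Catalan numbers $(-1)^{k-1}C_{k-1}$.

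In \cite{DGN2015}, statement \eqref{eqn:main1} comes from a quadratic
recursion for the cumulants of a unitary, and the case $q=1$ of
\eqref{eqn:main2} from a second induction. The general case requires a
classification of a family of partitions $NC_\omega(2n)$, whose two
structure lemmas are left to the reader. Our main purpose is to give a
short and complete proof of \eqref{eqn:main1} and \eqref{eqn:main2} which
uses none of these steps. We also reprove the explicit formulas of that
paper. After the background in Section 2, we proceed as follows.

$\bullet$ Section 3 shows that, when $\kappa_\omega(u_tb)$ is expanded in
cumulants of $u_t$ and $b$, the total value of $d$ cannot decrease. Taking
for $b$ a free copy of $u_1$ gives \eqref{eqn:main1}, and the same
divisibility then follows for every $u_tb$. The inequality is a quantitative
form of the argument of Krawczyk and Speicher \cite{KS2000} that
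$R$-diagonality is preserved under multiplication by a free element (see also
\cite[Lecture 15]{NS2006}).

$\bullet$ Section 4 proves \eqref{eqn:main2}. Divisibility disposes of all
non-alternating strings, and the remaining values are read off from the
alternating moments of $u_tq$, which are known exactly.

$\bullet$ Section 5 treats alternating strings of even length
\cite[Theorems 5.1 and 5.4]{DGN2015}. The original proof uses auxiliary
projections and a differential system from \cite{BGL2011} to reach a
Burgers-type equation, which it then solves. We find the solution directly
from the difference of two free copies of $u_t$. The closest earlier work
concerns the \emph{sum} of two free copies. Its squared modulus is distributed
as $2+u_{2t}+u_{2t}^*$, an operator whose moment series appears in
\cite{DHH2012}, and its moments are expanded in star-cumulants in
\cite{DH2022}. Passing to the difference removes the odd cumulants from that
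expansion. Demni \cite{D2016} takes the formula of \cite{DGN2015} as input for
further calculations, and notes that it factors through the inverse Herglotz
transform of $u_{2t}$; our proof explains this.

$\bullet$ Section 6 covers the strings $(1,\ldots,1,*,\ldots,*)$
\cite[Theorem 4.4]{DGN2015}. It is included for completeness and claims no
new idea.

No result of \cite{DGN2015} is used in the proofs.

\section{Background and Notation}

We use the terminology of \cite{NS2006}, where all the general facts recalled
here can be found. Unless stated otherwise, our variables lie in a tracial
$*$-probability space $(\mathcal A,\varphi)$, and ``free'' means $*$-free. By
traciality, $\kappa_\omega(a)$ is unchanged when $\omega$ is rotated.

\begin{notation}
{\em [Repetitions.]}
We call a pair $(i,i+1)$ counted by $d(\omega)$ a \emph{repetition} of
$\omega$. The switch-number of \cite{DGN2015} is the even integer
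$n-d(\omega)$. Thus $d(\omega)=0$ exactly when $n$ is even and $\omega$
alternates. Similarly, $d(\omega)=1$ exactly when $n$ is odd and $\omega$ is a
rotation of $(1,*,\ldots,*,1)$ or of $(*,1,\ldots,1,*)$; these are the
alternating strings of odd length in \cite{DGN2015}.
\end{notation}

\begin{remark}\label{rem:cumulants}
{\em [Free cumulants.]}

$1^o$ In any noncommutative probability space, $\varphi(a_1\cdots a_n)$ is
the sum over $\pi\in NC(n)$ of
$\prod_{V\in\pi}\kappa_{|V|}((a_1,\ldots,a_n)\mid V)$. M\"obius inversion
expresses cumulants in terms of moments, with coefficients $\moeb(\pi,1_n)$.
Mixed cumulants of free elements vanish.

$2^o$ Split $a_1,\ldots,a_n$ into consecutive intervals, forming a partition
$\sigma$. The cumulant whose entries are the products over these intervals is
the sum in $1^o$, restricted to those $\pi$ with $\pi\vee\sigma=1_n$
(\cite{KS2000}, \cite[Theorem 11.12]{NS2006}).

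$3^o$ In the sum in $1^o$, fix the block $V$ containing the first letter.
Each element of $V$ is followed by a possibly empty \emph{gap} of letters
outside $V$; we call the last gap the \emph{tail}. Summing over the other
blocks gives the cumulant of $V$ times the product of the moments of the
gaps. One can work in the same way with the last letter.

For example, given $X,Y$ in any noncommutative probability space, put
\begin{align*}
M(w)&=\sum_{k\geq0}\varphi(X^k)w^k,&
C(v)&=1+\sum_{k\geq1}\kappa_k(X,\ldots,X)v^k,\\
N(w)&=\sum_{k\geq0}\varphi(X^kY)w^k,&
D(v)&=\sum_{k\geq1}\kappa_k(X,\ldots,X,Y)v^{k-1}.
\end{align*}
Fixing the block of the last letter gives
\begin{equation}\label{eqn:MN}
M=C(wM),\qquad N=M\cdot D(wM).
\end{equation}
\end{remark}

\begin{remark}\label{rem:ut}
{\em [The distribution of $u_t$.]}
Let $\psi_t(\zeta)=\sum_{k\geq1}\varphi(u_t^k)\zeta^k$. By the definition of
the $S$-transform, \eqref{eqn:S} means that
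\begin{equation}\label{eqn:psi}
m=\psi_t(\zeta)\quad\Longleftrightarrow\quad
\zeta=\frac{m}{1+m}\,e^{t(m+1/2)}.
\end{equation}
Lagrange inversion gives
\begin{equation}\label{eqn:moments}
\varphi(u_t^{\pm k})=Q_k(t)e^{-kt/2},
\qquad Q_k\in\bQ[x],\quad Q_0=Q_1=1.
\end{equation}
In particular, $u_t^*$ has the same $*$-distribution as $u_t$. The
$S$-transform is multiplicative on free elements, so the product of free copies
of $u_t$ and $u_s$ is a unitary with the $*$-distribution of $u_{t+s}$.

The functions $t^ie^{-jt/2}$ are linearly independent. We therefore identify
polynomials in $t$ and $e^{-t/2}$ with elements of $\bC[x,y]$, putting $x=t$
and $y=e^{-t/2}$.
\end{remark}

\section{Divisibility of the polynomials $Z_\omega$}

By \eqref{eqn:moments} and M\"obius inversion, $\kappa_\omega(u_t)$ is a
polynomial $Z_\omega\in\bQ[x,y]$, in which the exponents of $y$ are at most $n$
and have the parity of $n$. Setting $y=0$ in \eqref{eqn:moments} gives the
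moments of a Haar unitary, so $Z_\omega(x,0)=\kappa_\omega(u_\infty)$.

\begin{notation}
Let $b$ be free from $u=u_t$. Write the $n$ entries of $\kappa_\omega(ub)$
around a circle, each as a \emph{factor} with two letters:
\[
u\,b\quad\text{if }\omega(i)=1,
\qquad\qquad
b^*u^*\quad\text{if }\omega(i)=*.
\]
Let $\pi$ be a partition of the $n$ letters $u,u^*$, and $\rho$ a partition of
the $n$ letters $b,b^*$. In both cases we label a letter by the index of its
factor. Call $(\pi,\rho)$ \emph{admissible} if $\pi\sqcup\rho$ is non-crossing
and its join with the partition into factors is $1_{2n}$.

By Remark \ref{rem:cumulants}.2 and freeness, $\kappa_\omega(u_tb)$ is the
polynomial
\begin{equation}\label{eqn:product}
Z_{\omega,b}:=\sum_{(\pi,\rho)\ \mathrm{admissible}}\
\prod_{V\in\pi}Z_{\omega\mid V}\prod_{W\in\rho}\kappa_{\omega\mid W}(b).
\end{equation}
Its $y$-exponents again have the parity of $n$, and
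$Z_{\omega,b}(x,0)=\kappa_\omega(u_\infty b)$ when $b$ is also taken free from
$u_\infty$.
\end{notation}

\begin{lemma}\label{lemma:key}
If $(\pi,\rho)$ is admissible, then
$\sum_{V\in\pi}d(\omega\mid V)\geq d(\omega)$.
\end{lemma}

\begin{proof}
Suppose that $\omega(i-1)=\omega(i)=1$, and let $j$ be the cyclic predecessor
of $i$ in its block of $\pi$ (so $j=i$ for a singleton). We claim that
$\omega(j)=1$. Otherwise the circle reads
\[
\cdots\ (b^*\underset{j}{u^*})\
\underbrace{\ \cdots\ (u\,b)}_{I}\
(\underset{i}{u}\,b)\ \cdots .
\]
The arc $I$ is a union of factors, containing factor $i-1$ but not factor $i$.
It is also a union of blocks of $\pi\sqcup\rho$, since it lies between two
consecutive elements of a block. This contradicts the join condition.

So every repetition $(1,1)$ of $\omega$ gives a repetition $(1,1)$, with the
same second index, in some $\omega\mid V$. By the mirror argument, every
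repetition $(*,*)$ gives a repetition $(*,*)$ with the same first index. The
repetitions so obtained are distinct.
\end{proof}

\begin{theorem}\label{thm:div}
For every string $\omega$, the polynomial $Z_\omega$ is divisible by
$y^{d(\omega)}$. The same holds for $Z_{\omega,b}$, for every $b$ free from
$u_t$.
\end{theorem}

\begin{proof}
The second assertion follows from the first, by \eqref{eqn:product} and
Lemma \ref{lemma:key}. We prove the first by induction on $n\geq1$. Put
$d=d(\omega)$, and let $b$ be a free copy of $u_1$, so that $u_tb$ is
distributed as $u_{t+1}$.

The terms of \eqref{eqn:product} with $\pi\neq1_n$, if any, are divisible by
$y^d$, by the induction hypothesis and the lemma. For $\pi=1_n$ the join
condition is automatic, and summing over $\rho$ gives the product of the moments
of the $n$ gaps between the letters $u,u^*$. According as
$(\omega(i),\omega(i+1))$ is $(1,1)$, $(*,*)$, $(1,*)$ or $(*,1)$, the gap is
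$b$, $b^*$, $bb^*$ or empty, with moment $e^{-1/2}$, $e^{-1/2}$, $1$ or $1$.
Hence
\[
Z_\omega(x+1,e^{-1/2}y)\equiv e^{-d/2}Z_\omega(x,y)\pmod{y^d}.
\]
For $j<d$, the coefficient $p(x)$ of $y^j$ in $Z_\omega$ thus satisfies
$p(x+1)=e^{(j-d)/2}p(x)$. Comparing leading coefficients gives $p=0$.
\end{proof}

\section{The derivative at $t=\infty$}

\begin{theorem}\label{thm:infty}
Let $q=q^*$ be free from $u_t$ and from $u_\infty$, and let
$\omega\in\{1,*\}^n$. The coefficient of $y$ in $Z_{\omega,q}$ is the constant
$\beta_k$ of \eqref{eqn:beta} if $d(\omega)=1$ and $n=2k-1$, and is $0$ if
$d(\omega)\neq1$. Consequently \eqref{eqn:main2} holds. For $q=1$ one has
$Z_{\omega,q}=Z_\omega$ and $\beta_k=(-1)^{k-1}C_{k-1}$.
\end{theorem}

\begin{proof}
The coefficient vanishes by parity when $d(\omega)=0$, and by
Theorem \ref{thm:div} when $d(\omega)\geq2$. Up to rotation, the remaining
strings are $(1,*,\ldots,*,1)$ and $(*,1,\ldots,1,*)$. Put $a=u_tq$. We treat
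the first string; for the second, interchange $a$ and $a^*$ below.

Modulo $y^2$ we can write
\[
\kappa_{2j}(a,a^*,\ldots,a,a^*)\equiv\alpha_j,
\qquad
\kappa_{2j-1}(a,a^*,\ldots,a)\equiv y\,\gamma_j(x),
\]
with $\alpha_j$ constant. We must show that $\gamma_j=\beta_j$. Since
$a^*a=q^2$, an alternating word of length $r$ in $a,a^*$, starting with either
letter, has moment $\varphi(q^r)$ for $r$ even and $y\,\varphi(q^r)$ for $r$
odd. Set
\[
M=\sum_{k\geq0}\varphi(q^{2k})w^k,\qquad
N=\sum_{k\geq0}\varphi(q^{2k+1})w^k,\qquad z=wM^2.
\]

Expand the moment of an alternating word $aa^*a\cdots$ according to the block
$V$ of its first letter (Remark \ref{rem:cumulants}.3). Each gap of odd length
contributes a factor $y$. An odd gap other than the tail also creates a
repetition in $V$, hence a second factor $y$ by Theorem \ref{thm:div}. Modulo
$y^2$, then, only the tail can be odd, and $V$ alternates.

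For the words $(aa^*)^k$, an odd tail forces $|V|$ to be odd, which again costs
$y^2$. So $|V|=2j$ and all $2j$ gaps are even, giving
\[
M=1+\sum_{j\geq1}\alpha_jz^j.
\]
For the words $(aa^*)^ka$, either $|V|=2j-1$ and the tail is even, or $|V|=2j$
and the tail is odd. The coefficient of $y$ gives
\begin{align*}
N&=\sum_{j\geq1}\gamma_jw^{j-1}M^{2j-1}
+\sum_{j\geq1}\alpha_jw^jM^{2j-1}N\\
&=M\sum_{j\geq1}\gamma_jz^{j-1}+\frac{M-1}{M}\,N.
\end{align*}
Therefore
\begin{equation}\label{eqn:gamma}
N=M^2\sum_{j\geq1}\gamma_jz^{j-1}.
\end{equation}

It remains to see that the $\beta_j$ satisfy the same equation. Applying
\eqref{eqn:MN} to the pair $(q^2,q)$ gives $M=C(v)$ and $N=MD(v)$, where
$v=wM$. Now take the unital linear functional on $\bC\langle X,Y\rangle$ whose
joint \emph{moments} are the joint \emph{cumulants} of $(q^2,q)$. Its two moment
series are $C$ and $D$, and \eqref{eqn:beta} says that its cumulant
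$\kappa_j(X,\ldots,X,Y)$ is $\beta_j$. A second application of \eqref{eqn:MN}
gives
\[
D(v)=C(v)\sum_{j\geq1}\beta_j\,(vC(v))^{j-1}.
\]
Since $vC(v)=z$, we get $N=M^2\sum_{j\geq1}\beta_jz^{j-1}$. As $z=w+O(w^2)$,
comparison with \eqref{eqn:gamma} yields $\gamma_j=\beta_j$.

The quotient in \eqref{eqn:main2} is
$(Z_{\omega,q}(x,y)-Z_{\omega,q}(x,0))/y$. It differs from the coefficient of
$y$ by a polynomial multiple of $y$, which tends to $0$ as $t\to\infty$.
Finally, for $q=1$ only $\pi=0_k$ contributes to \eqref{eqn:beta}, and
$\moeb(0_k,1_k)=(-1)^{k-1}C_{k-1}$.
\end{proof}

This completes the proof of \eqref{eqn:main1} and \eqref{eqn:main2}. The next
two sections do not depend on these results.

\section{Alternating strings of even length}

As in \cite{DGN2015}, put
$\xi_n(t)=\kappa_{2n}(u_t,u_t^*,\ldots,u_t,u_t^*)$ and
\[
H(t,z)=\frac12+\sum_{n\geq1}\xi_n(t)z^n,\qquad
\chi_t(c)=\frac{c^2(1-c^2)e^{ct}}{\bigl((1+c)-(1-c)e^{ct}\bigr)^2}.
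\]
The series converges for $|z|<16^{-2}$, because an $n$-th cumulant of unitaries
has modulus at most $16^n$ \cite[Lecture 13]{NS2006}. Since $\chi_t(1)=0$ and
$\chi_t'(1)=-e^t/2$, there is an analytic inverse
$\chi_t^{\langle-1\rangle}$ sending $0$ to $1$, defined on a disc
$|z|<\delta_t\leq16^{-2}$.

\begin{theorem}\label{thm:alt}
$1^o$ For every $t\geq0$ and $|z|<\delta_t$,
\[
H(t,z)^2=z+\tfrac14\bigl[\chi_t^{\langle-1\rangle}(z)\bigr]^2.
\]

$2^o$ One has $\partial_tH+2zH\,\partial_zH=z$ and $H(0,z)=1/2$. In
particular,
\[
-\frac1n\,\xi_n'=\xi_n+\sum_{m=1}^{n-1}\xi_m\xi_{n-m},\qquad n\geq2.
\]
\end{theorem}

\begin{proof}
It suffices to work with formal power series.

$1^o$ Let $u,u'$ be free copies of $u_t$, and put $h=u-u'$. Then
$\kappa_\omega(h)=(1+(-1)^n)\kappa_\omega(u_t)$, so all cumulants and moments of
odd length in $h,h^*$ vanish. In the expansion of $\varphi((hh^*)^k)$ according
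to the block of the first letter, that block and all its gaps are therefore
even, and the block alternates. Hence $P:=\sum_{k\geq0}\varphi((hh^*)^k)w^k$
satisfies
\[
P=1+\sum_{j\geq1}2\xi_j(t)\,(wP^2)^j=2H(t,wP^2).
\]

We can also compute $P$ directly. We have $hh^*=2-g-g^*$, where $g=uu'^*$ is
distributed as $u_{2t}$. With $w=-\zeta/(1-\zeta)^2$,
\[
(1-whh^*)^{-1}=(1-\zeta)^2(1-\zeta g)^{-1}(1-\zeta g^*)^{-1}
=\frac{1-\zeta}{1+\zeta}\sum_{k\in\bZ}\zeta^{|k|}g^k.
\]
Thus $P=c(1-\zeta)/(1+\zeta)$, where $c=1+2\psi_{2t}(\zeta)$. By
\eqref{eqn:psi}, $\zeta=\frac{c-1}{c+1}e^{ct}$, and we may take $c-1$ as the
variable. We obtain
\begin{equation}\label{eqn:param}
z:=wP^2=-\frac{c^2\zeta}{(1+\zeta)^2}=\chi_t(c),
\qquad
H(t,z)=\frac c2\cdot\frac{1-\zeta}{1+\zeta}.
\end{equation}
Since $(1-\zeta)^2+4\zeta=(1+\zeta)^2$, this gives $H(t,z)^2-z=c^2/4$.

$2^o$ Keep $c$ fixed and vary $t$. Then $\partial_t\zeta=c\zeta$, so
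\eqref{eqn:param} gives $\partial_t\chi_t(c)=2zH$. Differentiating
$H(t,\chi_t(c))^2=\chi_t(c)+c^2/4$, we find
\[
2H\,(\partial_tH+2zH\,\partial_zH)=2zH.
\]
Divide by $2H$ to get the equation, and take the coefficient of $z^n$ to get
the recursion. The initial condition holds because $u_0$ is distributed as $1$.
\end{proof}

\section{Strings with two runs}

Put $p_k(s)=s(s+k-1)^{k-2}$, so that $p_1=1$. For $k,\ell\geq1$ and $x>0$,
define
\begin{align*}
U_{k,\ell}(x)&=-x^{k+\ell-1}\int_0^\infty e^{-xs}p_k(s+1)p_\ell(s+1)\,ds,\\
V_{k,\ell}(x)&=x^{k+\ell-1}\int_0^\infty e^{-xs}p_k(s)p_\ell(s)\,ds.
\end{align*}
Both belong to $\bZ[x]$, because $p_kp_\ell\in\bZ[s]$ has degree $k+\ell-2$ and
$x^{m+1}\int_0^\infty e^{-xs}s^m\,ds=m!$.

The first step in the next proof is the partial bi-free $R$-transform identity
of Voiculescu \cite{V2016}, treated combinatorially in \cite{S2014}. The rest is
the calculation of \cite[Section 4]{DGN2015}, done with formal series.

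\begin{theorem}
If $\omega$ consists of $k\geq1$ symbols $1$ followed by $\ell\geq1$ symbols
$*$, then
\[
Z_\omega(x,y)=\frac{(-1)^{k+\ell}}{(k-1)!(\ell-1)!}
\Bigl(U_{k,\ell}(x)y^{k+\ell}+V_{k,\ell}(x)y^{k+\ell-2}\Bigr).
\]
\end{theorem}

\begin{proof}
Fix $t>0$. For $i=1,2$ put $R_i=\psi_t(\zeta_i)$ and $z_i=\zeta_i(1+R_i)$. Let
$F=\sum_{k,\ell\geq1}\kappa_\omega(u_t)z_1^kz_2^\ell$, with $\omega$ as in the
statement, and let
\[
T:=\sum_{k,\ell\geq0}\varphi(u_t^ku_t^{*\ell})\zeta_1^k\zeta_2^\ell
=\frac{1+R_1+R_2}{1-\zeta_1\zeta_2}.
\]
In the moment--cumulant expansion of $T$, either no block meets both runs, or
there is an outermost block which does. That block has a gap of $u_t$'s before
each of its $u_t$'s, a gap of $u_t^*$'s after each of its $u_t^*$'s, and one
middle gap of the form $u_t^iu_t^{*j}$. Hence $T=(1+R_1)(1+R_2)+FT$. Since
$z_i=R_ie^{t(R_i+1/2)}$ by \eqref{eqn:psi}, this gives
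\[
F=\frac{z_1z_2-R_1R_2}{1+R_1+R_2}
=tz_1z_2\int_0^1e^{-ts(1+R_1+R_2)}\,ds.
\]
By Lagrange inversion for $R_i=z_iye^{-tR_i}$, the coefficient of $z_i^{k-1}$
in $e^{-tsR_i}$ is $p_k(s)(-ty)^{k-1}/(k-1)!$. Therefore
\[
\kappa_\omega(u_t)=
\frac{(-1)^{k+\ell}\,t^{k+\ell-1}y^{k+\ell-2}}{(k-1)!(\ell-1)!}
\int_0^1e^{-ts}p_k(s)p_\ell(s)\,ds.
\]
To conclude, write $\int_0^1=\int_0^\infty-\int_1^\infty$, shift $s$ by $1$ in
the last integral, and use $e^{-t}=y^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGL2011}
F. Benaych-Georges, T. L\'evy.
A continuous semigroup of notions of independence between the classical and the
free one, {\em Ann. Probab.} 39 (2011), 904--938.

\bibitem{BV1992}
H. Bercovici, D. Voiculescu.
L\'evy--Hin\v{c}in type theorems for multiplicative and additive free
convolution, {\em Pacific J. Math.} 153 (1992), 217--248.

\bibitem{B1997}
P. Biane.
Free Brownian motion, free stochastic calculus and random matrices,
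{\em Fields Inst. Commun.} 12 (1997), 1--19.

\bibitem{D2016}
N. Demni.
Lagrange inversion formula, Laguerre polynomials and the free unitary Brownian
motion, arXiv:1606.03755.

\bibitem{DGN2015}
N. Demni, M. Guay-Paquet, A. Nica.
Star-cumulants of free unitary Brownian motion,
{\em Adv. in Appl. Math.} 69 (2015), 1--45; arXiv:1408.3880.

\bibitem{DH2022}
N. Demni, T. Hamdi.
Summing free unitary Brownian motions with applications to quantum information,
arXiv:2210.00208.

\bibitem{DHH2012}
N. Demni, T. Hamdi, T. Hmidi.
Spectral distribution of the free Jacobi process,
{\em Indiana Univ. Math. J.} 61 (2012), 1351--1368.

\bibitem{KS2000}
B. Krawczyk, R. Speicher.
Combinatorics of free cumulants,
{\em J. Combin. Theory Ser. A} 90 (2000), 267--292.

\bibitem{NS2006}
A. Nica, R. Speicher.
{\em Lectures on the Combinatorics of Free Probability},
London Math. Soc. Lecture Note Series 335, Cambridge University Press, 2006.

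\bibitem{S2014}
P. Skoufranis.
Independences and partial $R$-transforms in bi-free probability,
arXiv:1410.4265.

\bibitem{V2016}
D.-V. Voiculescu.
Free probability for pairs of faces II: 2-variables bi-free partial
$R$-transform and systems with rank $\leq1$ commutation,
{\em Ann. Inst. H. Poincar\'e Probab. Statist.} 52 (2016), 1--15.

\end{thebibliography}

\end{document}
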